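# The Monotonicity Threshold of Homogeneous Stochastic Particle Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider conservative particle systems on $L$ sites with homogeneous stationary product measures. Rafferty, Chleboun and Grosskinsky proved that if such a system condenses and has finite critical density $\rho_c$, then its canonical measures cannot be stochastically increasing in the particle number. We determine the density at which the order breaks down. Let $N_L$ be the first particle number at which it fails. For arbitrary positive weights $w$ with positive radius of convergence, we prove that $\liminf N_L/L$ is the grand-canonical density at fugacity $\liminf w(n-1)/w(n)$. When this ratio converges, the threshold is exactly $\rho_c$. In particular, on large lattices the canonical measures are ordered up to every subcritical density, without any log-concavity assumption. For the usual condensing weights we show that $N_L/L\to\rho_c$, and we give an example for which this limit does not exist.

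## 1. Introduction

Many conservative particle systems, such as the zero-range process [1], have stationary measures that factorise over the sites. If the single-site weights have a heavy tail, the product measures may reach only a finite critical density $\rho_c$, and any further mass forms a condensate [2, 3]. Condensation also occurs on a fixed lattice when the particle number tends to infinity [4].

Monotone (attractive) dynamics can be studied by coupling [5], so it is natural to ask to what extent monotonicity and condensation are compatible. Rafferty, Chleboun and Grosskinsky [6] considered homogeneous product weights for which $w(n-1)/w(n)$ converges. They proved that a system which condenses on a fixed lattice and has $\rho_c<\infty$ is not monotone, because its canonical measures are not ordered in the particle number. They obtained the same conclusion for power laws with exponent in $(3/2,2]$. Fajfrová, Gobron and Saada [7] showed by example that monotonicity and condensation on a fixed lattice can coexist.

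The proof in [6] sends the particle number to infinity with the lattice fixed, and does not locate the violation of the order. For particular zero-range processes, an overshoot near the critical density is known [8, 9]. In the positive direction, Efron's theorem [10] orders all canonical measures when the weights are log-concave. See [11, 12] for coupling proofs, and [13] for criteria for two variables. Log-concavity excludes condensation, so it does not tell us whether a condensing system is ordered in its fluid phase.

Our main result gives the exact density at which the order is first lost on large lattices. Under the regularity assumption of [6] it is $\rho_c$. This sharpens the obstruction of [6] by placing it at the critical density, and it provides a converse below that density. The converse is the harder part, since stochastic order concerns all increasing events, including exponentially unlikely ones.

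Section 2 contains the notation and results. The main theorem is proved in Section 3, using two estimates from the appendices. Section 4 treats convergence of the threshold, and Section 5 gives examples.

## 2. Notation and results

### 2.1. Product measures and critical density

Let $\mathbb N=\{0,1,\dots\}$, $\Omega_L=\mathbb N^L$ and $\Omega_{L,N}=\{\eta\in\Omega_L:\sum_x\eta_x=N\}$. Given weights $w(n)>0$, $n\in\mathbb N$, the canonical measure on $\Omega_{L,N}$ is
$$\pi_{L,N}[\eta]=\frac{W(\eta)}{Z_{L,N}},\qquad W(\eta)=\prod_{x=1}^Lw(\eta_x),$$
where $Z_{L,N}$ is the normalisation. A *process with weights $w$* is a continuous-time Markov chain on $\Omega_L$ that conserves the particle number and is irreducible on each $\Omega_{L,N}$, with stationary law $\pi_{L,N}$.

We assume throughout that $z(\phi)=\sum_nw(n)\phi^n$ has radius of convergence $\phi_c\in(0,\infty]$. For $\phi<\phi_c$ let $\nu_\phi(n)=w(n)\phi^n/z(\phi)$, and let $R(\phi)$ be its mean. The function $R$ is an increasing bijection from $[0,\phi_c)$ to $[0,\rho_c)$, where $\rho_c=\lim_{\phi\uparrow\phi_c}R(\phi)$ is the critical density. We denote its inverse by $\Phi$. If $\rho_c<\infty$, then $\phi_c$ and $z(\phi_c)$ are finite and $\nu_{\phi_c}$ has mean $\rho_c$.

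Finally, put
$$u(n)=\frac{w(n-1)}{w(n)},\qquad \phi_*=\liminf_{n\to\infty}u(n)\le\phi_c,\qquad 
\rho_*=\begin{cases}R(\phi_*)&\text{if }\phi_*<\phi_c,\\ \rho_c&\text{if }\phi_*=\phi_c.\end{cases}$$
We call $w$ *regular* if $u(n)$ converges in $(0,\infty]$. This is the standing assumption of [6], and it implies $\rho_*=\rho_c$.

### 2.2. Monotonicity up to a given particle number

Configurations are ordered coordinatewise, and $\mu\le\mu'$ means that $\mu(f)\le\mu'(f)$ for all bounded increasing $f$. Define
$$N_L=\inf\{N\ge0:\ \pi_{L,N}\not\le\pi_{L,N+1}\}\in\mathbb N\cup\{\infty\}.$$
A process is *monotone up to $M$ particles* if it preserves the order of initial laws carried by configurations with at most $M$ particles.

**Lemma 2.1.** *There is a process with weights $w$ that is monotone up to $M$ particles if and only if $M\le N_L$.*

*Proof.* Necessity is the argument of [6]. For $N<M$, start with $N$, respectively $N+1$, particles on site 1 and let time tend to infinity.

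For sufficiency, resample the configuration from its canonical measure at rate one. The semigroup maps $f$ to the function equal to $e^{-t}f(\eta)+(1-e^{-t})\pi_{L,N}(f)$ on $\Omega_{L,N}$. If $f$ is increasing, so is this function on the configurations with at most $N_L$ particles. ∎

### 2.3. Results

**Theorem 2.2.** *For all positive weights with $\phi_c>0$,*
$$\liminf_{L\to\infty}\frac{N_L}{L}=\rho_*.$$
*In particular, for regular weights $\liminf_{L\to\infty}N_L/L=\rho_c$.*

When $\rho_c<\infty$ we may replace $w$ by $\nu_{\phi_c}$ without changing the canonical measures, so that $\phi_c=1$. The next result concerns the full limit.

**Proposition 2.3.**

(a) *Let $w$ be regular with $\phi_c=1$ and $\rho_c<\infty$. Suppose there are $c>0$, $\sigma>1$ and a non-increasing sequence $\theta_n\to0$ such that*
$$w(m)\ge c\,w(n)e^{-\theta_n(m-n)}\quad(1\le n\le m\le2n),\qquad \sum_{k\ge1}k\,w(k)\,e^{k\theta_{\lceil k/\sigma\rceil}}<\infty.\tag{2.1}$$
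*Then $N_L/L\to\rho_c$.*

(b) *There are regular weights with $\rho_c<\infty$ and $\limsup_{L\to\infty}N_L/L=\infty$.*

### 2.4. Discussion

For regular weights, Theorem 2.2 makes the implication of [6] an equivalence in the thermodynamic limit: $\rho_c<\infty$ if and only if $\liminf N_L/L<\infty$. It also recovers $\rho_c$ from the order of the canonical measures alone. No sub-exponential tail is needed.

Condition (2.1) holds for all four families of condensing weights listed in [6], whenever their mean is finite (see Section 5). For these weights [6] gives $N_L<\infty$, while we obtain $N_L=(\rho_c+o(1))L$.

Our results are asymptotic in $L$, whereas the theorem of [6] applies to each $L\ge2$. The lower bound on $N_L$ concerns the stationary measures, and through Lemma 2.1 the existence of some monotone dynamics. It does not make a prescribed dynamics, such as a zero-range process with decreasing rates, monotone.

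## 3. Proof of Theorem 2.2

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $w$ and on parameters that have been fixed. Write $\phi_{\ell,n}=Z_{\ell,n-1}/Z_{\ell,n}$ for $n\ge1$, and $\phi_{\ell,0}=0$.

The first lemma is a saddle-point estimate, proved in Appendix A. For weights with finite support, log-concavity of high convolution powers goes back to Odlyzko and Richmond [14].

**Lemma 3.1.** *Fix $\hat\rho\in(0,\rho_c)$. As $\ell\to\infty$ we have $\phi_{\ell,n}/\Phi(n/\ell)\to1$ uniformly in $1\le n\le\hat\rho\ell$. For large $\ell$ and all such $n$,*
$$c\,\frac n\ell\le\phi_{\ell,n}\le C\,\frac n\ell,\qquad \frac cn\le\log\frac{\phi_{\ell,n+1}}{\phi_{\ell,n}}\le\frac Cn.$$

The main work lies in the next two lemmas.

**Lemma 3.2.** *Let $0<\rho<\rho_*$. For all large $L$ and all $N\le\rho L$ we have $\pi_{L,N}\le\pi_{L,N+1}$.*

**Lemma 3.3.** *If $\rho_c<\infty$, then $\liminf N_L/L\le\rho_c$.*

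Lemma 3.2 gives $\liminf N_L/L\ge\rho_*$. If $\phi_*=\phi_c$, Lemma 3.3 completes the proof of the theorem.

For the remaining case we use the decreasing event $\{\eta_2=\dots=\eta_L=0\}$, as in [6]. Its probability is $w(0)^{L-1}w(N)/Z_{L,N}$, so
$$N\mapsto w(N)/Z_{L,N}\quad\text{is non-increasing for }N\le N_L.\tag{3.1}$$
Equivalently, $\phi_{L,N}\le u(N)$ for $1\le N\le N_L$. Suppose $\phi_*<\phi_c$ and take $\rho\in(\rho_*,\rho_c)$. Choose $n_j\to\infty$ with $u(n_j)\to\phi_*$, and set $L_j=\lceil n_j/\rho\rceil$. By Lemma 3.1, $\phi_{L_j,n_j}\to\Phi(\rho)>\phi_*$. Hence $N_{L_j}<n_j\le\rho L_j$ for large $j$. Letting $\rho\downarrow\rho_*$ proves Theorem 2.2.

### 3.1. Proof of Lemma 3.2: order below the threshold

We reveal the sites one at a time and let each absorb the additional particle with a small probability. Site-by-site conditioning is familiar from Efron's induction [10] and from the martingale method of Lu and Yau [15]. Here it breaks down when few sites remain, or when their density becomes too high. We therefore reveal the sites in a random order with a small size bias, and show that the resulting error is smaller, edge by edge, than the gain from the early steps.

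It suffices to consider indicators of increasing sets that are symmetric under permutations of the sites. Indeed, $U\mapsto\pi_{L,N+1}[U]-\pi_{L,N}[U]$ is additive, so its minimisers among increasing sets are closed under unions. The union of all permutations of one minimiser is then a symmetric minimiser. With $e_x$ denoting a single particle at $x$, write
$$\Delta_{\ell,n}(f)=\pi_{\ell,n+1}(f)-\pi_{\ell,n}(f),\qquad\nabla_xf(\eta)=f(\eta+e_x)-f(\eta).$$

Fix $\rho<\bar\rho<\hat\rho<\rho_*$ and $\hat\phi\in(\Phi(\hat\rho),\phi_*)$. By Lemma 3.1, $\phi_{\ell,n}\le\hat\phi$ for large $\ell$ and $n\le\hat\rho\ell$. Since $\hat\phi<\phi_*$, we have $\inf_nu(n)>0$, and there are $\beta<1$ and $K_0\ge1$ such that
$$\frac{k+1}{k}\,\frac{\hat\phi}{u(k+1)}\le\beta\quad(k\ge K_0),\qquad w(i)\phi^i\le C\beta^{i-k}w(k)\phi^k\quad(i\ge k\ge0,\ \phi\le\hat\phi).\tag{3.2}$$

For $\varepsilon\in(0,1]$, choose a site $x$ of $\eta\sim\pi_{\ell,n}$ with probability $(1+\varepsilon\eta_x)/(\ell+\varepsilon n)$. Its occupation number has law
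$$\mu_{\ell,n}(k)=\frac{\ell(1+\varepsilon k)}{\ell+\varepsilon n}\,\frac{w(k)Z_{\ell-1,n-k}}{Z_{\ell,n}},\qquad0\le k\le n.$$
For these $k$ define
$$p_{\ell,n}(k)=\frac1{\mu_{\ell,n}(k)}\sum_{i>k}\big(\mu_{\ell,n+1}(i)-\mu_{\ell,n}(i)\big).$$

**Claim 3.4.** *For large $\ell$ and $0\le k\le n\le\bar\rho\ell$, uniformly in $\varepsilon\in(0,1]$,*
$$\frac{c}{\ell\,u(k+1)}\le p_{\ell,n}(k)\le\min\Big\{\frac{C(k+1)}\ell,\ 1-c\Big\}.$$

*Proof.* Write $\mu=\mu_{\ell,n}$, $\mu'=\mu_{\ell,n+1}$ and $p=p_{\ell,n}$. The ratio $h(i)=\mu(i)/\mu'(i)$, $0\le i\le n+1$, is proportional to $\phi_{\ell-1,n+1-i}$. By Lemma 3.1 it is decreasing, so $h(0)\ge1$. The same lemma gives
$$\frac{h(1)}{h(0)}\le1-\frac c{n+1},\qquad h(i)\ge1-\frac{Ci}{n+1}.\tag{3.3}$$
The second bound follows by summing logarithms when $i\le(n+1)/2$, and is trivial otherwise if $C\ge2$.

For $0\le i\le n$ put
$$g(i)=\frac{\mu'(i+1)}{\mu(i)}=\frac{1+\varepsilon(i+1)}{1+\varepsilon i}\cdot\frac{\ell+\varepsilon n}{\ell+\varepsilon(n+1)}\cdot\frac{\phi_{\ell,n+1}}{u(i+1)}.$$
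This lies between two constant multiples of $(n+1)/(\ell u(i+1))$, and $g(i)\le\beta$ for $i\ge K_0$. Also, (3.2) and $\phi_{\ell-1,j}\le\hat\phi$ for $j\le n$ give
$$\mu(i)\le C(1+i-k)\beta^{i-k}\mu(k)\qquad(i\ge k).\tag{3.4}$$
In particular $\mu(0)\ge c$.

For the lower bound, write
$$p(k)\mu(k)=\sum_{i\le k<j\le n+1}\mu(i)\mu'(j)\Big(1-\frac{h(j)}{h(i)}\Big).$$
All terms are non-negative. Keeping only $(i,j)=(0,k+1)$ gives $p(k)\ge c\,g(k)/(n+1)\ge c/(\ell u(k+1))$.

For the first upper bound, (3.3), (3.4) and $\inf u>0$ yield
$$p(k)\mu(k)=\sum_{i>k}\mu'(i)(1-h(i))\le\frac C{n+1}\sum_{i=k}^n(i+1)g(i)\mu(i)\le\frac{C(k+1)}\ell\,\mu(k).$$
Thus $p(k)\le1/2$ for $k<K_0$ and large $\ell$. For $k\ge K_0$,
$$(1-p(k))\mu(k)=\sum_{i=k}^n\mu(i)(1-g(i))\ge(1-\beta)\mu(k).\qquad∎$$

When the exploration stops we use the following rough bound, proved in Appendix B.

**Claim 3.5.** *For large $\ell$, all $n\le\bar\rho(\ell+1)$ and all symmetric increasing $f:\Omega_\ell\to\{0,1\}$,*
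$$\Delta_{\ell,n}(f)\ge-\kappa(\ell)\,\pi_{\ell,n}\Big(\sum_x\frac{\nabla_xf(\eta)}{u(\eta_x+1)}\Big),\qquad\kappa(\ell)=\exp\big(C\ell^{2/3}\log\ell\big).$$

**Choice of the bias.** If $\eta\in\Omega_{\ell,n}$ and $n\le\bar\rho\ell$, at least half of the sites hold at most $2\bar\rho$ particles. By Claim 3.4 there is $\gamma>0$, independent of $\varepsilon$, such that for large $\ell$ and every site $x$,
$$\sum_{y\ne x}\frac{1+\varepsilon\eta_y}{\ell+\varepsilon n}\,p_{\ell,n}(\eta_y)\ge\frac{2\gamma}\ell.$$
Fix $\varepsilon=\min\{1,\gamma/\bar\rho\}$. Then $(1+\varepsilon\eta_x)/(\ell+\varepsilon n)\ge(1-\gamma)/\ell$, and hence
$$\sum_{y\ne x}\frac{1+\varepsilon\eta_y}{\ell+\varepsilon n}\big(1-p_{\ell,n}(\eta_y)\big)\le1-\frac{1+\gamma}\ell.\tag{3.5}$$

**The exploration.** For symmetric $f$ on $\Omega_\ell$, put $f^k=f(k,\cdot)$. Symmetry gives $\pi_{\ell,n}(f)=\sum_k\mu_{\ell,n}(k)\pi_{\ell-1,n-k}(f^k)$. In the notation of the last proof,
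$$\mu'(k)=(1-p(k))\mu(k)+p(k-1)\mu(k-1),$$
where terms with index outside $[0,n]$ are zero. Therefore
$$\Delta_{\ell,n}(f)=\sum_{k=0}^n\mu(k)\Big[p(k)\,\pi_{\ell-1,n-k}(f^{k+1}-f^k)+(1-p(k))\,\Delta_{\ell-1,n-k}(f^k)\Big].\tag{3.6}$$

Now let $N\le\rho L$, let $f:\Omega_L\to\{0,1\}$ be symmetric and increasing, and sample $\eta\sim\pi_{L,N}$. Reveal sites $x_1,x_2,\dots$, choosing each among the unrevealed sites with probability proportional to $1+\varepsilon\eta_x$. After $i$ steps, let $\Lambda_i$ be the set of unrevealed sites, $\ell_i=L-i$ its size, and $n_i$ its number of particles.

Given $\eta$, the probability of choosing $x_1,\dots,x_i$ depends only on $\eta_{x_1},\dots,\eta_{x_i}$. So, conditionally on the revealed sites and their values, $\eta|_{\Lambda_i}$ has law $\pi_{\ell_i,n_i}$. Set
$$m_L=\lceil(\log L)^{5/4}\rceil,\qquad\tau=\min\{i:\ \ell_i=m_L\text{ or }n_i>\bar\rho\ell_i\},$$
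and for $i\le\tau$ let
$$p_i=p_{\ell_{i-1},n_{i-1}}(\eta_{x_i}),\qquad Q_i=\prod_{j\le i}(1-p_j)\in[0,1].$$
Let $f_\tau$ be $f$ with the revealed coordinates frozen. Iterating (3.6) gives
$$\Delta_{L,N}(f)=\mathbb E\Big[\sum_{i=1}^\tau Q_{i-1}p_i\nabla_{x_i}f(\eta)+Q_\tau\Delta_{\ell_\tau,n_\tau}(f_\tau)\Big].$$
Since $n_\tau\le n_{\tau-1}\le\bar\rho(\ell_\tau+1)$, Claim 3.5 applies to the last term. Writing $\mathbb E_\eta$ and $\mathbb P_\eta$ for conditioning on $\eta$, we obtain
$$\Delta_{L,N}(f)\ge\pi_{L,N}\Big(\sum_x\nabla_xf(\eta)\Big[A_x(\eta)-\frac{B_x(\eta)}{u(\eta_x+1)}\Big]\Big),\tag{3.7}$$
where
$$A_x(\eta)=\mathbb E_\eta\Big[\sum_{i\le\tau}Q_{i-1}p_i\mathbf 1(x_i=x)\Big],\qquad B_x(\eta)=\mathbb E_\eta\big[Q_\tau\kappa(\ell_\tau)\mathbf 1(x\in\Lambda_\tau)\big].$$
We bound both quantities uniformly in $N$, $\eta$ and $x$.

**Lower bound on $A_x$.** Put $\delta=\min\{1/2,1-\rho/\bar\rho\}$. For $i\le\delta L$ we have $n_i\le\rho L\le\bar\rho\ell_i$ and $\ell_i\ge L/2$, so $\tau>\delta L$. For these $i$, Claim 3.4 gives $p_i\le1-c$ and $\sum_{j\le i}p_j\le C(L+N)/L\le C$. Hence $Q_i\ge c$.

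At each step an unrevealed site is chosen with probability at least $1/((1+\rho)L)$. So $x$ is among the first $\lfloor\delta L\rfloor$ sites with probability at least $c$. The lower bound in Claim 3.4 now gives
$$A_x(\eta)\ge\frac c{L\,u(\eta_x+1)}.\tag{3.8}$$

**Upper bound on $B_x$.** Applying (3.5) at each step,
$$\mathbb E_\eta\big[Q_\tau\mathbf 1(x\in\Lambda_\tau,\ \ell_\tau=m_L)\big]\le\prod_{\ell=m_L+1}^L\Big(1-\frac{1+\gamma}\ell\Big)\le\Big(\frac{m_L+1}{L+1}\Big)^{1+\gamma}.\tag{3.9}$$

Next fix $m>m_L$ and put $\lambda=\varepsilon/(1+\varepsilon\bar\rho)$. We show that $\exp(\lambda m\,n_i/\ell_i)$, stopped at $\tau\wedge(L-m)$, is a $\mathbb P_\eta$-supermartingale. At a time $i$ before stopping, let
$$D=\frac{n_i}{\ell_i},\qquad t_y=\eta_y-D,\qquad b=\frac\varepsilon{1+\varepsilon D},\qquad a=\frac{\lambda m}{\ell_{i+1}}\le b.$$
A site $y\in\Lambda_i$ is chosen with probability $(1+bt_y)/\ell_i>0$, and the process is then multiplied by $e^{-at_y}$. Since $1+at_y>0$,
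$$(1+bt_y)e^{-at_y}\le\frac{1+bt_y}{1+at_y}\le1+(b-a)t_y.$$
The $t_y$ sum to zero over $\Lambda_i$, which proves the supermartingale property. Markov's inequality gives
$$\mathbb P_\eta[\ell_\tau=m]\le e^{-\lambda(\bar\rho-\rho)m}.\tag{3.10}$$

By our choice of $m_L$ we have $\kappa(m_L)=L^{o(1)}$ and $m_L/\log L\to\infty$. So (3.9) and (3.10) imply
$$B_x(\eta)\le L^{-1-\gamma+o(1)}+\sum_{m>m_L}\kappa(m)e^{-\lambda(\bar\rho-\rho)m}=o(1/L).$$
Together with (3.8), this makes every square bracket in (3.7) positive for large $L$. As $\nabla_xf\ge0$, we conclude that $\Delta_{L,N}(f)\ge0$. ∎

### 3.2. Proof of Lemma 3.3: loss of order at the critical density

Normalise so that $\phi_c=1$ and $w$ is a probability distribution with mean $\rho_c$. We show that order beyond the critical density would force $w$ to have an exponential moment. Contradictions of this type also underlie the lower bounds on convolution tails in [16].

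Fix $\rho_-<\rho_c<\rho_+<\rho<2\rho_-$, and consider the sets of integers
$$I_L=\mathbb N\cap(\rho_-L,\rho_+L],\qquad J_L=\mathbb N\cap(\rho_+L,\rho L].$$
For $\theta\ge0$ let $v(k)=w(k)e^{\theta k}$, regarded as a measure on $\mathbb N$.

**Claim 3.6.** *There are $\delta_0,C>0$, independent of $L$ and $\theta$, with the following property. If $N_L\ge\rho L$ and, for some $\delta\le\delta_0$,*
$$\sum_{k\le\rho_+L}(1+k)(v(k)-w(k))+\sum_{k>\rho_+L}(1+k)w(k)\le\delta,\qquad\sum_{k\le\rho_+L}k^2v(k)\le\delta L,\tag{3.11}$$
*then $v(J_L)\le C\delta\,v(I_L)$.*

*Proof.* The $L$-fold convolution of $v$ is $v^{*L}(N)=e^{\theta N}Z_{L,N}$. By (3.1), $v/v^{*L}$ is non-increasing on $[0,\rho L]$, so
$$v(J_L)\,v^{*L}(I_L)\le v(I_L)\,v^{*L}(J_L).\tag{3.12}$$
Let $V=v([0,\rho_+L])$, which satisfies $|V-1|\le\delta$. Let $S$ be the sum of $L$ independent variables with law $v/V$ on $[0,\rho_+L]$. By (3.11), $|\mathbb ES/L-\rho_c|\le C\delta$ and $\operatorname{Var}S\le C\delta L^2$. For small $\delta_0$, Chebyshev's inequality gives $\mathbb P[S\notin I_L]\le C\delta$.

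A sum in $J_L$ has at most one term above $\rho_+L$, because $\rho<2\rho_+$. Hence
$$v^{*L}(I_L)=V^L\,\mathbb P[S\in I_L],\qquad v^{*L}(J_L)\le V^L\,\mathbb P[S>\rho_+L]+LV^{L-1}v(J_L).$$
Moreover $Lv(I_L)\le\delta/\rho_-^2$ by (3.11). Substituting in (3.12),
$$(1-C\delta)\,v(J_L)\le C\delta\,v(I_L)+C\delta\,v(J_L),$$
and the claim follows for small $\delta_0$. ∎

Suppose that $\liminf N_L/L>\rho_c$. Then the densities above can be chosen so that $N_L\ge\rho L$ for all large $L$. Let $\delta>0$ be small, and make the following choices in order.

1. Take $K\ge1$ with $\sum_{k>K}kw(k)\le\delta/4$, and write $T(y)=\sum_{K<k\le y}kv(k)$.
2. Take $L_1$ so large that $\rho_-L_1\ge K$ and $\sum_{k\le K}k^2w(k)\le\delta L_1/2$. Require also that all $L\ge L_1$ satisfy $N_L\ge\rho L$ and $\lfloor\rho L/\rho_+\rfloor\ge L(\rho+\rho_+)/(2\rho_+)$.
3. Take $\theta>0$ so small that $T(\rho_+L_1)\le\delta/2$, $\sum_{k\le K}(1+k)(v(k)-w(k))\le\delta$ and $\sum_{k\le K}k^2v(k)\le\delta L_1$.

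If $L\ge L_1$ and $T(\rho_+L)\le\delta$, then (3.11) holds with $(4+\rho_+)\delta$ in place of $\delta$.

Define $L_{j+1}=\lfloor\rho L_j/\rho_+\rfloor$. This sequence grows geometrically, so each integer lies in a bounded number of the sets $I_{L_j}$, with a bound independent of $\delta$. We prove by induction that $T(\rho_+L_j)\le\delta$. If this holds for $j$, then Claim 3.6 gives, for every $i\le j$,
$$T(\rho_+L_{i+1})-T(\rho_+L_i)\le\rho L_i\,v(J_{L_i})\le C\delta\sum_{k\in I_{L_i}}kv(k).$$
Summing over $i\le j$,
$$T(\rho_+L_{j+1})\le\frac\delta2+C\delta\,T(\rho_+L_j)\le\frac\delta2+C\delta^2\le\delta,$$
provided $\delta$ was small enough. It follows that $\sum_kkw(k)e^{\theta k}<\infty$, contradicting $\phi_c=1$. ∎

## 4. Convergence of the threshold

*Proof of Proposition 2.3(a).* By Theorem 2.2 it suffices to show that $N_L<\rho L$ for all large $L$, for each $\rho\in(\rho_c,2\rho_c)$. Use the setting of Section 3.2, with $\rho_\pm$ so close to $\rho_c$ that $\rho_+\le\sigma\rho_-$. Take $\theta=\theta_{\lceil\rho_-L\rceil}$.

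For $1\le k\le\rho_+L$ we have $\theta\le\theta_{\lceil k/\sigma\rceil}$. The second condition in (2.1) and dominated convergence therefore give (3.11), with $\delta\to0$ as $L\to\infty$. If $N_L\ge\rho L$ along a subsequence, Claim 3.6 yields $v(J_L)=o(v(I_L))$ along it.

On the other hand, for $n\in I_L$ and $m\in J_L$ we have $\theta_n\le\theta$ and $m\le2n$. The first condition in (2.1) gives $v(m)\ge c\,v(n)$. Since $I_L$ and $J_L$ have comparable sizes, $v(J_L)\ge c\,v(I_L)$, a contradiction. ∎

*Proof of Proposition 2.3(b).* We construct $1=n_1<n_2<\cdots$, and set $w(0)=1$ and $u(n)=1+1/j$ for $n_j\le n<n_{j+1}$. Given $n_1,\dots,n_j$, let $w_j$ be the weights obtained by continuing with $u(n)=1+1/j$ for all $n\ge n_j$.

The tail of $w_j$ is exactly geometric, so $w_j$ has $\rho_*=\rho_c=\infty$. By Theorem 2.2 there is $L_j\ge j$ such that $N_{L_j}\ge jL_j$ for $w_j$. Choose $n_{j+1}>\max\{n_j,jL_j\}$ so large that
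$$\sum_{n\ge n_{j+1}}n\,w_{j+1}(n)\le2^{-j}.$$
This is possible because $nw_j(n)\to0$. The resulting weights $w$ satisfy $u(n)\downarrow1$ and have finite mean. They agree with $w_j$ on $[0,jL_j]$, so $N_{L_j}\ge jL_j$ for $w$ as well. ∎

## 5. Examples

### 5.1. Condensing weights

Suppose that $w(n)e^{\psi(n)}$ tends to a positive constant, where $\psi$ is eventually smooth, increasing and concave, and $\psi'\to0$. Then $u(n)\to1$, and the first condition in (2.1) holds with $\theta_n=\psi'(\max\{n,n_0\})$ for a large $n_0$. The second holds if
$$\sum_kk\exp\big(-\psi(k)+k\psi'(k/\sigma)\big)<\infty\quad\text{for some }\sigma>1,$$
where the sum runs over large $k$. This covers the following cases.

- **Power laws**, $\psi(k)=\alpha\log k$ with $\alpha>2$. Here $k\psi'(k/\sigma)$ is constant.
- **Log-normal tails.** Here $\psi(k)$ has order $(\log k)^2$, and $k\psi'(k/\sigma)=O(\log k)$.
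- **Stretched exponentials**, $\psi(k)=Ak^\alpha$ with $A>0$ and $0<\alpha<1$. The exponent is $-A(1-\alpha\sigma^{1-\alpha})k^\alpha$, so any $\sigma$ close to 1 works.
- **Almost exponential tails**, $\psi(k)=k/(\log k)^\alpha$ with $\alpha>0$. For $\sigma<e$ the exponent is asymptotic to $-\alpha(1-\log\sigma)k/(\log k)^{\alpha+1}$.

In each case $N_L/L\to\rho_c$.

### 5.2. Infinite critical density

Power laws with exponent in $(3/2,2]$ have $N_L<\infty$ for every $L\ge2$ by [6]. Theorem 2.2 shows that $N_L/L\to\infty$, so on large lattices this violation of the order does not occur at any bounded density.

Without regularity, the order can be lost at a finite density in the absence of condensation. Let $w(n)=1$ for even $n$ and $w(n)=2$ for odd $n$. Then $z(\phi)=(1+2\phi)/(1-\phi^2)$, so $\rho_c=\infty$, while $\phi_*=1/2$. Thus $\liminf N_L/L=R(1/2)=7/6$.

## Appendix A. Ratios of partition functions

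We prove Lemma 3.1. For $0<\rho\le\hat\rho$ and $\nu=\nu_{\Phi(\rho)}$, each of $\Phi(\rho)$, $\nu(0)\nu(1)$ and the variance of $\nu$ lies between two constant multiples of $\rho$. The third absolute central moment is at most $C\rho$. These bounds follow from continuity and from $\Phi(\rho)/\rho\to u(1)$ as $\rho\to0$.

It suffices to treat sequences $\ell\to\infty$ along which $n$ is either constant or tends to infinity. For constant $n$,
$$Z_{\ell,n}=(1+o(1))\,w(0)^{\ell-n}w(1)^n\,\ell^n/n!.$$
Hence $\phi_{\ell,n}=(1+o(1))u(1)n/\ell$, and the assertions follow.

Now let $n\to\infty$ and $\phi=\Phi(n/\ell)$. Put $q(m)=Z_{\ell,m}\phi^m/z(\phi)^\ell$. This is the law of a sum of $\ell$ independent $\nu_\phi$-variables. It has mean $n$ and variance $s^2\in[cn,Cn]$. If $\chi$ is the characteristic function of one centred summand, then
$$q(n+j)=\frac1{2\pi s}\int_{-\pi s}^{\pi s}\chi(t/s)^\ell e^{-ijt/s}\,dt.$$
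The third moment bound gives $\chi(t/s)^\ell\to e^{-t^2/2}$. Also $|\chi(t)|^2\le1-2\nu_\phi(0)\nu_\phi(1)(1-\cos t)$, so the integrand is bounded by $e^{-ct^2}$. By dominated convergence,
$$s\,q(n)\to\frac1{\sqrt{2\pi}},\qquad s^2\big(q(n\pm1)-q(n)\big)\to0,$$
$$s^3\big(q(n+1)-2q(n)+q(n-1)\big)\to-\frac1{\sqrt{2\pi}}.$$
Thus $a_\pm=q(n\pm1)/q(n)-1$ satisfy $a_\pm=o(1/s)$ and $a_++a_-=-(1+o(1))/s^2$. Consequently
$$\frac{\phi_{\ell,n}}\phi=1+a_-\to1,\qquad\frac{\phi_{\ell,n+1}}{\phi_{\ell,n}}=\frac1{(1+a_+)(1+a_-)}=1+\frac{1+o(1)}{s^2}.\qquad∎$$

## Appendix B. An isoperimetric bound for symmetric events

We prove Claim 3.5 by a path argument in the spirit of [17]. Let $M=n+1$, so that $M\le\hat\rho\ell$ for large $\ell$. Put $\pi=\pi_{\ell,M}$ and $U=\{\xi\in\Omega_{\ell,M}:f(\xi)=1\}$. Let $\partial U$ consist of the $\xi\in U$ for which $f(\xi-e_x)=0$ at some occupied site $x$.

**Step 1: reduction to paths.** Since $W(\eta)/u(\eta_x+1)=W(\eta+e_x)$,
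$$\pi_{\ell,n}\Big(\sum_x\frac{\nabla_xf(\eta)}{u(\eta_x+1)}\Big)\ge\frac{\pi[\partial U]}{\phi_{\ell,M}}\ge\frac{\pi[\partial U]}{\hat\phi}.$$
Adding a particle to a least occupied site defines a map $\Omega_{\ell,n}\to\Omega_{\ell,M}$ that is at most $\ell$-to-one and multiplies $W$ by at least $c$. As $\phi_{\ell,M}\ge c/\ell$, we get $\pi_{\ell,n}(f)\le C\ell^2\pi[U]$. Hence
$$-\Delta_{\ell,n}(f)\le C\ell^2\min\{\pi[U],\pi[U^c]\}.$$
It remains to show that
$$\pi[\partial U]\ge e^{-C\ell^{2/3}\log\ell}\min\{\pi[U],\pi[U^c]\}.\tag{B.1}$$

Let $\nu=\nu_{\Phi(M/\ell)}$. For $\xi\in\Omega_\ell$, let $P(\xi)$ be the $\nu^{\otimes\ell}$-probability of the orbit of $\xi$ under permutations. On $\Omega_{\ell,M}$ this is proportional to the $\pi$-probability of the orbit. The number of orbits in $\Omega_{\ell,M}$ is at most the number of partitions of $M$, hence at most $e^{C\sqrt\ell}$.

A *path* is a sequence in $\Omega_{\ell,M}$ whose steps are permutations or jumps of one particle. We show that any $\xi,\xi'\in\Omega_{\ell,M}$ are joined by a path on which
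$$P\ge e^{-C\ell^{2/3}\log\ell}\min\{P(\xi),P(\xi')\}.\tag{B.2}$$
A path from $U$ to $U^c$ meets the symmetric set $\partial U$, because $f$ is increasing and symmetric. So (B.1) follows from (B.2), applied to maximisers of $P$ in $U$ and in $U^c$.

**Step 2: short paths.** Call a site *low* if it holds at most $2\hat\rho$ particles. A configuration with $M+O(\ell^{2/3})$ particles has at least $\ell/3$ low sites. Removing any particle, or adding one to a low site, multiplies $P$ by at least $\ell^{-3}$. Indeed, the size of the orbit changes by a factor at least $1/\ell$, and the product weight by a factor at least $c/\ell$.

Such a configuration can therefore be brought into $\Omega_{\ell,M}$ by $O(\ell^{2/3})$ removals or additions, reducing $P$ by a factor at most $e^{C\ell^{2/3}\log\ell}$.

Next let $\zeta,\zeta'\in\Omega_{\ell,M}$ with $\|\zeta-\zeta'\|_1=2d=O(\ell^{2/3})$. Choose $d$ low sites on which they agree. Move the $d$ particles of $\zeta-\zeta\wedge\zeta'$ one at a time, one to each of these sites, and do the same starting from $\zeta'$. The two sequences end in the same configuration. They form a path on which $P\ge\ell^{-6d}\min\{P(\zeta),P(\zeta')\}$.

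To prove (B.2), it is thus enough to join $\xi$ to $\xi'$ by a chain of configurations with three properties:

- each has $M+O(\ell^{2/3})$ particles;
- consecutive ones are at $\|\cdot\|_1$-distance $O(\ell^{2/3})$, up to permutation;
- each satisfies the bound (B.2).

**Step 3: interpolation.** Set $K=\lceil\ell^{1/3}\rceil$, $G=\{x:\xi_x>K\}$ and $\ell'=\ell-|G|$. Then $|G|=O(\ell^{2/3})$. For $0\le k\le K$, let $r_k$ be the number of sites with $\xi_x=k$, and let $a_k=\ell'\nu(k)$.

For $t\in\{0,1/K,\dots,1\}$ define $\zeta^t$ as follows. On $G$ put $\zeta^t_x=\lfloor(1-t)\xi_x\rfloor$. Outside $G$, for each $1\le k\le K$, put $k$ particles on each of
$$r^t_k=\lfloor(1-t)r_k+ta_k\rfloor$$
sites, and leave the remaining $r_0^t$ sites empty. Up to permutation, $\zeta^0=\xi$.

By (3.2), $\nu(k)\le C\beta^k$. Hence $r_0^t$ exceeds $(1-t)r_0+ta_0$ by a non-negative amount of order at most $K$. Also, $\zeta^t$ has $M+O(|G|+K^2)=M+O(\ell^{2/3})$ particles. Up to permutation, consecutive configurations are at distance at most
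$$\sum_{x\in G}\Big(\frac{\xi_x}K+1\Big)+\sum_{k=1}^Kk\Big(\frac{r_k+a_k}K+1\Big)=O(\ell^{2/3}).$$
The endpoint $\zeta^1$ has $\ell\nu(k)+O(1+\ell^{2/3}\nu(k))$ sites with $k$ particles for $1\le k\le K$, and no site with more than $K$. So the endpoints constructed from $\xi$ and from $\xi'$ are also at distance $O(\ell^{2/3})$, up to permutation.

It remains to compare $P(\zeta^t)$ with $P(\xi)$. For counts $y=(y_0,\dots,y_K)$ summing to $\ell'$, Stirling's formula gives
$$\log\Big(\ell'!\prod_{k=0}^K\frac{\nu(k)^{y_k}}{y_k!}\Big)=-H(y)+O(K\log\ell),\qquad H(y)=\sum_{k=0}^Ky_k\log\frac{y_k}{a_k}.$$
The function $H$ is convex on $[0,\infty)^{K+1}$, with $H(a)=0$ and $H(r)\ge0$. Hence $H((1-t)r+ta)\le H(r)$.

Rounding down a coordinate $k\ge1$ raises $H$ by at most $1+\log\ell$, since $a_k\le\ell$. The increase of the zeroth coordinate raises $H$ by $O(K)$, since $\nu(0)\ge c$. Thus $H(r^t)\le H(r)+O(K\log\ell)$.

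Finally, (3.2) gives $\nu(\zeta^t_x)\ge c\,\nu(\xi_x)$ for $x\in G$. The values of $\xi$ on $G$ can be placed on the lattice in at most $\ell^{|G|}$ ways. Therefore
$$P(\zeta^t)\ge(c/\ell)^{|G|}e^{-CK\log\ell}P(\xi)\ge e^{-C\ell^{2/3}\log\ell}P(\xi).$$
Joining the chains for $\xi$ and $\xi'$ at their endpoints proves (B.2), and hence Claim 3.5. ∎
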